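# A short proof that the generic nonsingular Poisson suspension is of type III₁

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of a theorem of Danilenko, Kosloff and Roy: for a dense $G_\delta$ of transformations $T$ in the Polish group $\mathrm{Aut}_2(X,\mu)$, both $T$ and its Poisson suspension are ergodic and of Krieger's type $III_1$. No example of type $III$ is constructed or quoted. The two assertions follow from the same approximation by transformations that have an equivalent invariant measure.

## 0. Introduction

This paper concerns Poisson suspensions of nonsingular transformations of a standard nonatomic measure space $(X,\mathfrak B,\mu)$, where $\mu$ is infinite and $\sigma$-finite. Danilenko, Kosloff and Roy introduced in [DaKoRo1] the group $\mathrm{Aut}_2(X,\mu)$ of those $T$ whose suspension $T_*$ is nonsingular, together with a Polish topology $d_2$ on it. In [DaKoRo2] they found the Krieger type of a generic $T_*$ by way of an explicit example. We ask:

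> *Can the generic type be found without first producing a suspension of that type?*

It can, and this leads to a short proof of their theorem.

**Theorem A (main result).** *The transformations $T\in\mathrm{Aut}_2(X,\mu)$ for which both $T$ and $T_*$ are ergodic and of type $III_1$ form a dense $G_\delta$ in $(\mathrm{Aut}_2(X,\mu),d_2)$.*

The example in [DaKoRo2] is a dissipative $T$ whose suspension is a nonsingular Bernoulli shift. Its analysis takes a conservativeness estimate, the theory of nonsingular $K$-automorphisms, and a computation of essential values based on Skellam distributions and a central limit theorem. The conjugacy class of the example is then shown to be dense, and the assertion about $T$ itself is taken from [DaKoRo1, Theorem D]. Later, suspensions of every Krieger type were constructed from infinite products in [DaKo] and [Da]. These constructions also rest on conservativeness criteria and orbit theory.

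We use none of these results. The failure of ergodicity of a Maharam extension is measured by countably many upper semicontinuous functions. By Baire's theorem it is enough to make them small one at a time, and *this can be done with transformations of type $II$*. Indeed, if $S$ is ergodic and preserves a measure $e^\xi m$, then the invariant functions of its Maharam extension are the functions of $t+\xi(y)$. They are weakly close to constants when $\xi$ is sufficiently spread out. A periodic transformation has so many invariant measures that we can choose one with this property. We then pass to a nearby ergodic transformation preserving the same measure. For the suspension, the spread is supplied by a Poisson particle distributed uniformly over a long remote interval.

Perturbing periodic maps and leaving the limit to Baire's theorem is the Anosov–Katok method in the form given by Fathi and Herman [FaHe]. Glasner and Weiss [GlWe] used a similar argument in the closure of the coboundaries. Genericity of type $III_1$ for the weak topology is due to Choksi, Hawkins and Prasad [ChHaPr]. The link between type $III_1$ and almost translation invariant distributions is familiar from Connes and Woods [CoWo]. We borrow ideas from these works, but no statements.

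Our argument also gives the companion result [DaKoRo2, Theorem B] for the subgroup $\operatorname{Ker}\chi$ with its finer topology $d_1$ (see §1).

**Theorem B.** *The transformations $T\in\operatorname{Ker}\chi$ for which both $T$ and $T_*$ are ergodic and of type $III_1$ form a dense $G_\delta$ in $(\operatorname{Ker}\chi,d_1)$.*

The paper is organized as follows. In §1 we fix notation and list the four facts that we quote. In §2 we introduce the semicontinuous functions and say what "spread out" means. In §3 we show that periodic transformations are dense and choose invariant measures for them. Theorems A and B are proved in §4.

## 1. Nonsingular transformations and their Poisson suspensions

All measure spaces are standard and $\sigma$-finite, and all functions are real valued. Let $\mathrm{Aut}(Y,m)$ be the group of invertible nonsingular transformations of $(Y,m)$. For $S$ in this group, we put
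$$S':=\frac{dm\circ S}{dm},\qquad U_Sf:=\sqrt{S'}\cdot f\circ S\quad (f\in L^2(m)).$$
The *weak topology* is induced by the strong operator topology via $S\mapsto U_S$. It is a Polish group topology and depends only on the equivalence class of $m$. The *Maharam extension* of $S$ acts on $(Y\times\mathbb R,m\otimes dt)$ by
$$\widetilde S(y,t):=(Sy,\ t+\log S'(y)).$$
As in [DaKoRo2], $S$ is *ergodic and of type $III_1$* if and only if $\widetilde S$ is ergodic.

For $p=1,2$, let $\mathrm{Aut}_p(X,\mu)$ consist of the $T\in\mathrm{Aut}(X,\mu)$ with $(T')^{1/p}-1\in L^p(\mu)$. A sequence $T_k$ converges to $T$ in $d_p$ if $T_k\to T$ weakly and $\|(T_k')^{1/p}-(T')^{1/p}\|_p\to0$. Using $(T^{-1})'$ in place of $T'$, as in [DaKoRo1], gives the same groups and topologies. For $T\in\mathrm{Aut}_1(X,\mu)$, we set $\chi(T):=\int(T'-1)\,d\mu$.

Let $X^*$ be the space of point configurations on $X$, viewed as counting measures, and let $T_*\omega:=\omega\circ T^{-1}$. We write $\nu^*$ for the law of the Poisson process with intensity $\nu$. Under $\nu^*$, the restrictions of $\omega$ to disjoint sets are independent. If $0<\nu(B)<\infty$, the restriction to $B$ consists of a Poisson number (with mean $\nu(B)$) of independent points with law $\nu(\,\cdot\mid B)$.

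We call a measurable $u:X\to\mathbb R$ *local* if it vanishes outside a set of finite measure and $e^u-1\in L^1(\mu)$. Comparing the two Poisson processes on that set, we see that $(e^u\mu)^*\sim\mu^*$ and
$$\log\frac{d(e^u\mu)^*}{d\mu^*}(\omega)=\int u\,d\omega-\int(e^u-1)\,d\mu.\tag{1-1}$$

We quote the following facts. The first sets up the framework, and the other three are classical.

- **(F1)** $(\mathrm{Aut}_2(X,\mu),d_2)$ is a Polish group, and $T\mapsto T_*$ maps it continuously into $\mathrm{Aut}(X^*,\mu^*)$ with the weak topology. Also, $(\operatorname{Ker}\chi,d_1)$ is a Polish group that embeds continuously into $(\mathrm{Aut}_2(X,\mu),d_2)$ [DaKoRo1, Theorems B, C and §4].
- **(F2)** If $m$ is finite and nonatomic, the transformations $S$ with $S^N=\mathrm{Id}$ for some $N\geq1$ are weakly dense in $\mathrm{Aut}(Y,m)$. This is a standard consequence of the nonsingular Rokhlin lemma ([IT], [DaSi]).
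- **(F3)** If $\nu$ is infinite and nonatomic, the ergodic transformations are weakly dense in the group of $\nu$-preserving transformations ([Sa], [ChKa]).
- **(F4)** If $\nu$ is infinite and nonatomic and $S$ is ergodic and preserves $\nu$, then $S_*$ is ergodic and preserves $\nu^*$ (Marchat; see [Ko, Theorem 4] for a proof).

## 2. Maharam extensions and dispersing sequences

Let $L^1_0(Y\times\mathbb R)$ be the space of $(m\otimes dt)$-integrable functions with zero integral. For $f$ in this space and $S\in\mathrm{Aut}(Y,m)$, we set
$$D_f(S):=\sup\Big\{\int f\phi\,dm\,dt\ \Big|\ \|\phi\|_\infty\le1,\ \phi\circ\widetilde S=\phi\Big\}.$$
Given a measurable $\xi:Y\to\mathbb R$ and an integrable $f$, we denote by $f^\xi$ the image of the signed measure $f\,dm\,dt$ under the map $(y,t)\mapsto t+\xi(y)$. The norm of a signed measure is its total variation. Thus $f\mapsto f^\xi$ is linear and $\|f^\xi\|\le\|f\|_1$.

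**Lemma 2.1.**

(i) *Let $\mathcal F$ be dense in $L^1_0(Y\times\mathbb R)$. Then $\widetilde S$ is ergodic if and only if $D_f(S)=0$ for all $f\in\mathcal F$.*

(ii) *Each $D_f$ is upper semicontinuous in the weak topology.*

(iii) *If $S$ is ergodic and preserves $e^\xi m$, then $D_f(S)\le\|f^\xi\|$.*

*Proof.* (i) A bounded function annihilates $\mathcal F$ if and only if it is constant.

(ii) The operator $V_Sg(y,t):=S'(y)\,g(\widetilde S(y,t))$ is an isometry of $L^1(m\otimes dt)$, and $\int (V_Sg)\,\phi=\int g\cdot\phi\circ\widetilde S^{-1}$. Hence the annihilator of the range of $I-V_S$ is the space of bounded $\widetilde S$-invariant functions. By the Hahn–Banach theorem,
$$D_f(S)=\inf_{g\in L^1}\|f-g+V_Sg\|_1.$$
So it suffices to show that $S\mapsto V_Sg$ is continuous for each $g$. The operators are isometries and $V_{RS}=V_SV_R$. We may therefore work at $S=\mathrm{Id}$ and take $g=1_A\otimes q$, with $m(A)<\infty$ and $q\in L^1(\mathbb R)$. Then
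$$\|V_Sg-g\|_1\le\|(U_S1_A)^2-1_A\|_1\,\|q\|_1+\int_A\|q(\cdot+\log S'(y))-q\|_1\,dm(y).$$
As $S\to\mathrm{Id}$, we have $U_S1_A\to1_A$ in $L^2$, so the first term tends to $0$. Moreover, $S'\to1$ in measure on $A$, because $U_S1_A$ equals either $0$ or $\sqrt{S'}$ at each point. The second term thus tends to $0$ by bounded convergence.

(iii) The invariance of $e^\xi m$ means that $\log S'=\xi-\xi\circ S$. In the coordinates $(y,t+\xi(y))$, the map $\widetilde S$ is therefore $S\times\mathrm{Id}$. Since $S$ is ergodic, each invariant $\phi$ with $\|\phi\|_\infty\le 1$ has the form $\psi(t+\xi(y))$ with $|\psi|\le1$. Hence $\int f\phi\,dm\,dt=\int\psi\,df^\xi\le\|f^\xi\|$. $\square$

**Definition 2.2.** A sequence of measurable functions $\xi_n:Y\to\mathbb R$ is *dispersing* if $\|f^{\xi_n}\|\to0$ for each $f\in L^1_0(Y\times\mathbb R)$.

**Lemma 2.3.**

(i) *Let $\lambda_n$ be probabilities on $\mathbb R$ with $\|\delta_s*\lambda_n-\lambda_n\|\to0$ for each $s\in\mathbb R$. Let $\mathcal A$ be a family of sets of finite measure whose indicators span a dense subspace of $L^1(m)$. Suppose that for each $A\in\mathcal A$, the image of $m|_A$ under $\xi_n$ is $m(A)\lambda_n$ for all large $n$. Then $(\xi_n)$ is dispersing.*

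(ii) *Let $(\xi_n)$ be dispersing, let $\eta:Y\to\mathbb R$ be measurable, and let $c_n\in\mathbb R$. Let $\pi:Y\to Y$ be a measurable map under which preimages of null sets are null. Then $(\xi_n\circ\pi+\eta+c_n)$ is dispersing.*

*Proof.* (i) We show that $\|f^{\xi_n}-(\int f)\lambda_n\|\to0$ for every integrable $f$. By linearity and density, we may assume that $f=1_A\otimes q$ with $A\in\mathcal A$. For large $n$ we then have $f^{\xi_n}=m(A)\,(q\,dt)*\lambda_n$. The norm in question is thus at most
$$m(A)\int|q(s)|\,\|\delta_s*\lambda_n-\lambda_n\|\,ds,$$
which tends to $0$ by dominated convergence.

(ii) By Fubini's theorem, preimages of null sets under $(y,t)\mapsto(\pi y,\,t+\eta(y))$ are null. For $f\in L^1_0(Y\times\mathbb R)$, this map therefore sends $f\,dm\,dt$ to $g\,dm\,dt$ for some $g\in L^1_0(Y\times\mathbb R)$. The measure $f^{\xi_n\circ\pi+\eta+c_n}$ is a translate of $g^{\xi_n}$. $\square$

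## 3. Periodic transformations and their invariant measures

**Lemma 3.1.** *Let $h\ge0$ and $1-h\in L^2(\mu)$. The transformations in $\mathrm{Aut}(X,\mu)$ that preserve $h^2\mu$ belong to $\mathrm{Aut}_2(X,\mu)$, and on them $d_2$ coincides with the weak topology.*

*Proof.* If $S$ preserves $h^2\mu$, then $\sqrt{S'}\cdot h\circ S=h$. Hence $\sqrt{S'}-1=U_S(1-h)-(1-h)$. The right-hand side lies in $L^2(\mu)$ and depends continuously on $S$ in the weak topology. $\square$

Let $\mathcal P$ be the set of $T\in\mathrm{Aut}(X,\mu)$ that are the identity outside a set of finite measure and satisfy $T^N=\mathrm{Id}$ for some $N\ge1$. The next lemma is a periodic counterpart of the density of locally aperiodic transformations established in [DaKoRo1].

**Lemma 3.2.** *$\mathcal P$ is a dense subset of $(\mathrm{Aut}_2(X,\mu),d_2)$.*

*Proof.* Suppose that $S\in\mathrm{Aut}(X,\mu)$ is the identity outside a set $B$ of finite measure. By (F2) on $B$ and Lemma 3.1 with $h=1_{X\setminus B}$, it belongs to $\mathrm{Aut}_2(X,\mu)$ and is a $d_2$-limit of elements of $\mathcal P$. It remains to approximate an arbitrary $T\in\mathrm{Aut}_2(X,\mu)$ by such transformations.

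Take sets $A_k\uparrow X$ of finite measure. Then $\mu(TA_k)=\int_{A_k}T'd\mu<\infty$. Choose $B_k\supset A_k\cup TA_k$ of finite measure greater than $\mu(A_k\cup TA_k)$, and so large that
$$\epsilon_k:=\Big|\sqrt{\mu(B_k)-\mu(TA_k)}-\sqrt{\mu(B_k)-\mu(A_k)}\Big|<\frac1k.$$
Let $S_k$ agree with $T$ on $A_k$, map $B_k\setminus A_k$ bijectively onto $B_k\setminus TA_k$ with constant Radon–Nikodym derivative, and be the identity outside $B_k$. Then $U_{S_k}f=U_Tf$ for every $f\in L^2(\mu)$ supported in $TA_k$. Since $TA_k\uparrow X$, it follows that $S_k\to T$ weakly. Finally,
$$\big\|\sqrt{S_k'}-\sqrt{T'}\big\|_2\le\big\|(\sqrt{T'}-1)1_{X\setminus A_k}\big\|_2+\epsilon_k\to0.\qquad\square$$

**Proposition 3.3.** *For each $T\in\mathcal P$, there are local functions $u_n$ and $v_n$ such that $T$ preserves all the measures $e^{u_n}\mu$ and $e^{v_n}\mu$, and*

(i) *the sequence $(u_n)$ is dispersing on $(X,\mu)$;*

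(ii) *the sequence $\xi_n:=\log\dfrac{d(e^{v_n}\mu)^*}{d\mu^*}$ is dispersing on $(X^*,\mu^*)$.*

*Proof.* We may assume that $X=[0,\infty)$ with Lebesgue measure, that $T^N=\mathrm{Id}$ everywhere, and that $T$ is the identity on $[a,\infty)$. Define $\eta$ by
$$e^\eta\mu=\frac1N\sum_{j=0}^{N-1}\mu\circ T^j.$$
Then $\eta$ is local and $e^\eta\mu$ is $T$-invariant. Both properties persist if we add to $\eta$ a bounded $T$-invariant function with bounded support. We do this in two ways, for $n\ge a$. Let $\sigma_n$ denote the uniform distribution on $[n,2n)$, and note that
$$\|\delta_s*\sigma_n-\sigma_n\|\le 2|s|/n.\tag{3-1}$$

(i) Put $\zeta_n(x):=n(1+\{2^nx\})\,1_{[0,n)}(x)$, where $\{\cdot\}$ is the fractional part. For each dyadic interval $A$, the image of $\mu|_A$ under $\zeta_n$ is $\mu(A)\sigma_n$ for all large $n$. So $(\zeta_n)$ is dispersing by (3-1) and Lemma 2.3(i).

Let $\pi(x):=\min_{0\le j<N}T^jx$. Preimages of null sets under $\pi$ are null, because $\pi^{-1}E\subset\bigcup_jT^{-j}E$. The function $\zeta_n\circ\pi$ is bounded, $T$-invariant and vanishes on $[n,\infty)$. By Lemma 2.3(ii), the functions $u_n:=\eta+\zeta_n\circ\pi$ are as required.

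(ii) Put $v_n(x):=\eta(x)+x\,1_{[n,2n)}(x)$. The added function is $T$-invariant since $n\ge a$. By (1-1), there are constants $c_n$ such that
$$\xi_n(\omega)=Z_n(\omega)+\int\eta\,d\omega+c_n,\qquad\text{where } Z_n(\omega):=\int_{[n,2n)}x\,d\omega(x).$$
In view of Lemma 2.3(ii) with $\pi=\mathrm{Id}$, it suffices to show that $(Z_n)$ is dispersing. Now $Z_n$ is the sum of the positions of the particles in $[n,2n)$, so its law is
$$\lambda_n=e^{-n}\sum_{k\ge0}\frac{n^k}{k!}\,\sigma_n^{*k}.$$
Each term with $k\ge1$ contains $\sigma_n$ as a convolution factor. Hence (3-1) gives
$$\|\delta_s*\lambda_n-\lambda_n\|\le2e^{-n}+2|s|/n\to0.$$
Let $\mathcal A$ be the algebra of events determined by the restriction of $\omega$ to some bounded interval. It generates the $\sigma$-algebra of $X^*$, and each $A\in\mathcal A$ is independent of $Z_n$ for all large $n$. Thus Lemma 2.3(i) applies. $\square$

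## 4. Genericity of type III₁

*Proof of Theorem A.* Fix countable dense subsets $\mathcal F\subset L^1_0(X\times\mathbb R)$ and $\mathcal G\subset L^1_0(X^*\times\mathbb R)$. By Lemma 2.1(i), the set in the theorem is the intersection of the sets
$$\{S\in\mathrm{Aut}_2(X,\mu)\mid D_f(S)<1/k\}\quad\text{and}\quad\{S\in\mathrm{Aut}_2(X,\mu)\mid D_g(S_*)<1/k\}\tag{4-1}$$
over all $f\in\mathcal F$, $g\in\mathcal G$ and $k\in\mathbb N$. These sets are open by Lemma 2.1(ii) and (F1). By Baire's theorem and Lemma 3.2, it remains to show that the closure of each of them contains every $T\in\mathcal P$.

Let $u_n$, $v_n$ and $\xi_n$ be given by Proposition 3.3 for $T$. Fix $n$ such that
$$\|f^{u_n}\|<1/k\quad\text{and}\quad\|g^{\xi_n}\|<1/k.$$
Let $\nu=h^2\mu$ be either $e^{u_n}\mu$ or $e^{v_n}\mu$. This measure is infinite, equivalent to $\mu$ and $T$-invariant. Moreover, $(1-h)^2\le|1-h^2|\in L^1(\mu)$. By (F3) and Lemma 3.1, $T$ is a $d_2$-limit of ergodic $\nu$-preserving transformations $S$.

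If $\nu=e^{u_n}\mu$, then $D_f(S)\le\|f^{u_n}\|<1/k$ for each such $S$, by Lemma 2.1(iii).

If $\nu=e^{v_n}\mu$, then by (F4), $S_*$ is ergodic and preserves $\nu^*=e^{\xi_n}\mu^*$. The same lemma yields $D_g(S_*)\le\|g^{\xi_n}\|<1/k$.

Thus $T$ lies in the closure of both sets in (4-1). $\square$

*Proof of Theorem B.* By (F1), the group $(\operatorname{Ker}\chi,d_1)$ is Polish and meets the sets (4-1) in open sets. The preceding proof therefore applies once Lemmas 3.1 and 3.2 are verified for this group.

Lemma 3.1 was used only when $w:=1-h^2\in L^1(\mu)$. In this case, if $S$ preserves $h^2\mu$, then
$$S'-1=S'\cdot w\circ S-w.$$
The operator $w\mapsto S'\cdot w\circ S$ is an isometry of $L^1(\mu)$ that preserves the integral. It depends strongly continuously on $S$, because it sends $1_A$ to $(U_S1_A)^2$. Hence these $S$ belong to $\operatorname{Ker}\chi$, and on them $d_1$ coincides with the weak topology.

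For $T\in\operatorname{Ker}\chi$, the transformations $S_k$ from the proof of Lemma 3.2 satisfy
$$\|S_k'-T'\|_1\le\int_{X\setminus A_k}|T'-1|\,d\mu+\Big|\int_{A_k}(T'-1)\,d\mu\Big|\to|\chi(T)|=0.$$
So $\mathcal P$ is dense in $(\operatorname{Ker}\chi,d_1)$. $\square$
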